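\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}

\newtheorem*{theo}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
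\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Hodge asymmetry in each dimension]{Hodge asymmetry in each dimension for rigid-analytic varieties with good projective reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p^2\not\equiv1\pmod{35}$ we determine, in each dimension, all failures of Hodge symmetry among smooth proper rigid-analytic varieties over $\bQ_p$ with good projective reduction: Serre duality and Petrov's linear relation are the only restrictions. For arbitrary $p$ we realize every asymmetry that satisfies two further conditions. In particular, Hodge symmetry fails in dimension $6$ for every prime.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge diamond of a compact K\"ahler manifold has two symmetries, given by Serre duality and by complex conjugation. Kotschick and Schreieder \cite{ks} showed that they account for all linear relations between Hodge numbers in any fixed dimension.

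In $p$-adic geometry Hansen and Li \cite{hl} asked whether the second symmetry holds in the presence of a formal model with projective special fiber. They proved that it does in degree $1$, and Achinger \cite{a} proved further cases, including that of good ordinary reduction. Let us say that a rigid-analytic variety $X$ over $\bQ_p$ has {\it good projective reduction} if it is the generic fiber of a smooth proper formal $\bZ_p$-scheme whose special fiber is projective and geometrically connected. Petrov \cite{p} constructed, for all positive $i\neq j$ with $i+j\geq3$, such an $X$ with $h^{i,j}(X)\neq h^{j,i}(X)$. His examples have dimension at least $8$, and even for $(i,j)=(2,1)$ their dimension is unbounded as $p$ varies.

The failure of symmetry is recorded by the polynomial $\delta_X=\sum\delta^{i,j}x^iy^j$, where $\delta^{i,j}=h^{i,j}(X)-h^{j,i}(X)$. If $X$ has dimension $d$ and good reduction, then
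\begin{equation}\label{adm}
\delta^{i,j}=-\delta^{j,i},\qquad \delta^{i,j}=\delta^{d-i,d-j},\qquad \sum_{i+j=n}(i-j)\delta^{i,j}=0\quad\text{for all }n.
\end{equation}
The second relation is Serre duality and the third is Proposition 2.1 of \cite{p}, see also \cite{a}. Call a polynomial $\delta\in\bZ[x,y]$ {\it admissible in dimension $d$} if its coefficients satisfy (\ref{adm}).

\begin{que}
Which admissible polynomials come from $d$-dimensional varieties with good projective reduction?
\end{que}

Our main result gives a complete answer for five sixths of all primes, among them all $p<29$, and a partial answer for the others.

\begin{theo}[Theorems \ref{thmac} and \ref{thmb}]
Let $\delta$ be admissible in dimension $d$.

(a) If $p^2\not\equiv1\pmod{35}$, then $\delta=\delta_X$ for some $X$ over $\bQ_p$ of dimension $d$ with good projective reduction.

(b) The same holds for every prime $p$ if $\delta(x,-1)=0$ and $\delta^{d-1,0}=0$.

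(c) Let $p$ be any prime and let $N$ be prime to $p$ with $p\not\equiv\pm1\pmod N$. If $d\geq\frac32\phi(N)-5$, then $\delta$ is a $\bQ$-linear combination of the polynomials $\delta_X$ of such $d$-dimensional varieties.
\end{theo}

By (\ref{adm}), the numbers $h^{i,j}$ and $h^{j,i}$ can differ in dimension $d$ only if
\begin{equation}\label{range}
0\leq i,j\leq d,\qquad i\neq j,\qquad 3\leq i+j\leq 2d-3,\qquad i+j\neq d.
\end{equation}
In particular, there are no counterexamples of dimension at most $3$. The theorem yields a converse.

\begin{cor}\label{maincor}
(i) For every $p$ and every $d\geq6$ there is a $d$-dimensional $X$ with good projective reduction such that $h^{i,j}(X)\neq h^{j,i}(X)$ for all pairs satisfying (\ref{range}), except possibly $\{i,j\}=\{0,d-1\}$ and its dual $\{1,d\}$.

(ii) For $p,N,d$ as in (c), each pair satisfying (\ref{range}) is asymmetric on some $d$-dimensional $X$ with good projective reduction. This covers all dimensions, starting with $d=4$, unless $p\equiv\pm1$ modulo each of $5,7,8,9,12$.
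\end{cor}

Thus Petrov's theorem holds with $\dim X=\max(6,i+j+1)$ for every prime. The primes excluded in the last sentence of (ii) have density $1/72$, and the smallest is $71$. For them we do not know whether there are counterexamples of dimension $4$ or $5$.

In the construction problem for projective varieties \cite{s,ps,dp} the dimension can be lowered by taking hyperplane sections. Our varieties have no ample line bundles. We therefore keep a non-algebraic part of small dimension fixed, and do all the cutting on a projective part.

For (a) and (c) the non-algebraic part is, following Petrov's idea, a formal abelian scheme $\fA$ with an action of a cyclic group $G$ for which $H^{1,0}$ and $H^{0,1}$ are not dual representations. We resolve $(\fA\times Y)/G$, where $Y$ is projective and the action has isolated fixed points. To reach every $\delta$ we need a kind of connected sum of projective schemes with a $G$-action (Proposition \ref{sum}).

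The dimension of this $\fA$ depends on $p$. For (b) we replace the finite group by the monodromy group of a Shimura curve. Over such a curve we construct a non-algebraizable formal abelian scheme of relative dimension $3$ (Proposition \ref{family}). Its $H^1$ contains two Galois conjugate unitary local systems, one of type $(1,0)$ and the other of type $(0,1)$. Symmetry fails after pulling back to a projective base on which these local systems have different Hodge numbers.

{\bf Notation.} A {\it projective scheme} always means a smooth projective $\bZ_p$-scheme with geometrically connected fibers, and its dimension is the relative one. We apply Hodge theory to it through a fixed embedding $\bQ_p\subset\bC$. We write $h^{i,j}=\dim H^j(\Omega^i)$ for the Hodge numbers of the generic fiber, $H_X=\sum h^{i,j}x^iy^j$, and
$$s=1+xy,\qquad \eps=(1+x)(1+y).$$
Unless stated otherwise, degree means total degree in $x,y$. Euler's function is $\phi$ and the fractional part is $\langle\cdot\rangle$.

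\section{Admissible polynomials}

In this section we solve the equations (\ref{adm}). Let $\cH_m$ be the group of symmetric polynomials $R\in\bZ[x,y]$ with $(xy)^mR(x^{-1},y^{-1})=R$. It is zero for $m<0$. Part (i) below is due to \cite{ks}.

\begin{pr}\label{alg}
(i) The products $s^a\eps^b(xy)^c$ with $a+b+2c=m$ form a basis of $\cH_m$.

(ii) The polynomials admissible in dimension $d$ are exactly $\delta=(x-y)^3(1-xy)R$ with $R\in\cH_{d-4}$.

(iii) Such a $\delta$ satisfies $\delta(x,-1)=0$ and $\delta^{d-1,0}=0$ if and only if $R=\eps(sR_1+xyR_2)$ with $R_1\in\cH_{d-6}$ and $R_2\in\cH_{d-7}$.
\end{pr}

\begin{proof}
(i) There is a unique integral combination of the $s^{m-b}\eps^b$ that agrees with $R$ at $y=0$. The difference lies in $xy\cH_{m-2}$, and we use induction.

(ii) The first relation says that $\delta/(x-y)$ is a symmetric polynomial, and the third says that this polynomial vanishes at $x=y$. Together they say that $\delta=(x-y)^3S$ with $S$ symmetric. The second relation becomes $(xy)^{d-3}S(x^{-1},y^{-1})=-S$. This forces $S(x,x^{-1})=0$, and so it is equivalent to $S\in(1-xy)\cH_{d-4}$.

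(iii) At $y=-1$ the basis elements with $b>0$ vanish and those with $b=0$ remain independent. The number $\delta^{d-1,0}$ is the coefficient of $\eps^{d-4}$ in $R$.
\end{proof}

\section{Cyclic group acting on a projective scheme}

Let $N\geq5$ be prime to $p$ and let $G$ be the finite \'etale group scheme $\mu_N$ over $\bZ_p$. Its representation ring is $\cR=\bZ[t]/(t^N-1)$, and $t^a$ is said to have weight $a$. When $G$ acts on $Y$ we regard $H_Y$ as an element of $\cR[x,y]$. For $f\in\cR[x,y]$ write $f=\sum_af_at^a$ with $f_a\in\bZ[x,y]$, and put $f^*=f(t^{-1};y,x)$.

Call $f$ {\it rational} if it is invariant under $t\mapsto t^j$ for all $j\in(\bZ/N)^\times$. Call it {\it balanced} if $f^*=f$ and $f(t;x,x)$ is rational. Balanced polynomials form a graded ring. It contains $H_Y$ for projective $Y$, by Hodge theory and the rational structure on singular cohomology.

The aim of this section is to add up the polynomials $H_Y$ without losing connectedness.

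\begin{pr}\label{sum}
Let $N$ be $5$ or $7$. Let $Y_1,\dots,Y_k$ be projective $G$-schemes of dimension $b\geq1$, each of whose fixed loci is finite over $\bZ_p$ and has a $\bZ_p$-point. Then there is a projective $G$-scheme $Y$ of dimension $b$ with finite fixed locus such that $H_Y-\sum_jH_{Y_j}$ is rational.
\end{pr}

To stay over $\bZ_p$ we need a variant of Poonen's Bertini theorem \cite{po}, proved by his sieve.

\begin{lm}\label{bertini}
Let $\cF$ be a coherent sheaf on a closed subscheme $T\subset\bP^r_{\bF_p}$ and let $Z\subset T$ be a finite subscheme. Let $U_1,\dots,U_k\subset T\setminus Z$ be disjoint smooth equidimensional subschemes with $\cF|_{U_i}$ invertible. For $n\gg0$, every section of $\cF(n)|_Z$ extends to a section of $\cF(n)$ whose restriction to each $U_i$ is transverse to the zero section.
\end{lm}

\begin{proof}
Choose $\sigma\in H^0(\cF(n))$ uniformly at random. Call a closed point of $U_i$ bad if $\sigma|_{U_i}$ vanishes there to order at least two. Fix $e_0$. By Serre vanishing, for $n\gg0$ the probability that $\sigma$ has the required restriction and no bad point of degree $<e_0$ is at least
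$$|H^0(\cF|_Z)|^{-1}\prod_i\zeta_{U_i}(\dim U_i+1)^{-1}>0.$$
So it suffices to bound the probability of a bad point of degree $\geq e_0$ by $O(p^{-e_0})+o(1)$.

Fix a large $n_0$. Cover the $U_i$ by finitely many opens $U$, each lying in a standard affine chart, such that on $U$ one global section $\tau$ generates $\cF(n_0)$ and some of the coordinates $z_1,\dots,z_m$ are \'etale coordinates. The function $\sigma/\tau$ on $U$ is a polynomial of degree $O(n)$ divided by a fixed polynomial. Its distribution is invariant under adding polynomials of degree $\leq n-n_0$. Hence a point of degree $e\leq(n-n_0)/(m+1)$ is bad with probability $p^{-(m+1)e}$, and those with $e\geq e_0$ contribute $O(p^{-e_0})$.

For the remaining points, add to $\sigma/\tau$ the polynomial $g_1^pz_1+\dots+g_m^pz_m+g_0^p$ with independent random $g_i$ of degree $<(n-n_0)/p$. Choose $g_1,\dots,g_m$ in turn. By B\'ezout's theorem the first $i-1$ partial derivatives cut out $O(n^{m})$ components. The probability that $g_i$ makes the $i$-th derivative vanish on a given component of positive dimension is exponentially small in $n$. So with probability $1-o(1)$ there are only $O(n^m)$ critical points. The probability that $g_0$ makes the function vanish at a given critical point of degree $>(n-n_0)/(m+1)$ is again exponentially small.
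\end{proof}

Sections of high degree lift from $\bF_p$ to $\bZ_p$, so projective schemes contain smooth complete intersections of every smaller positive dimension. We also get the Godeaux--Serre schemes: for $\Gamma=\mu_N^k$ there is a smooth complete intersection $W\subset\bP(V)$ of any positive dimension, with a $\bZ_p$-point and a free action of $\Gamma$. Indeed, take for $V$ a large multiple of the regular representation, so that the non-free locus has codimension $>\dim W$. Then cut $\bP(V)/\Gamma$ by hypersurfaces passing through the image of $(1:\dots:1)$ and transverse to a smooth stratification. In degrees $<\dim W$ the cohomology of $W$ is spanned by powers of the hyperplane class.

We next recall the cohomology of cyclic covers of $\bP^1$. For an integer vector $\mathbf k=(k_e)_{0<e<N}$ with $\sum ek_e\equiv0\pmod N$ put
$$\eta(\mathbf k)=\sum_{a}t^a\sum_ek_e\big(\langle-ae/N\rangle x+\langle ae/N\rangle y\big).$$
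The vector whose only nonzero entries are $k_1=k_{N-1}=1$ gives $\eta_0=(x+y)\sum_{a\neq0}t^a$. Let $C$ be a connected cover $w^N=f(z)$, with $w$ of weight $1$, where $f$ has order congruent to $e$ modulo $N$ at exactly $k_e$ points. The Chevalley--Weil formula reads
\begin{equation}\label{cw}
H_C=s+h_C,\qquad h_C=\eta(\mathbf k)-\eta_0.
\end{equation}
If all $k_e$ are large, there is such a projective curve $C(\mathbf k)$ over $\bZ_p$ with a fixed $\bZ_p$-point of weight $\pm1$. Take $f=z\prod f_e^e$, where the $f_e$ are monic with distinct irreducible reductions of degrees $k_1-1,k_2,\dots,k_{N-1}$.

Let $\cC$ be the finite set of curves $w^N=z(1-z)^e$, $1\leq e\leq N-2$, with the action twisted by any automorphism of $G$. The {\it type} of such a curve is the set of weights of $H^{1,0}$. By (\ref{cw}), $e=1$ gives the type $\{a:0<a<N/2\}$, while $e=2$ gives $\{1\}$ for $N=6$ and $\{1,2,4\}$ for $N=7$. Counting the twists, we see that for $N=5,7$ every set of representatives of $(\bZ/N)^\times/\pm1$ is the type of a member of $\cC$.

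The next lemma uses quotients of products of curves, in the spirit of \cite{s}.

\begin{lm}\label{blocks}
Let $N\in\{5,6,7\}$ and $n\geq1$. There is a set $\cZ_n$ of projective $G$-schemes, each having a fixed $\bZ_p$-point with nonzero tangent weights, such that:

(i) $\dim Z$ and the terms of $H_Z$ of degree $<n$ are the same for all $Z\in\cZ_n$;

(ii) modulo rational forms, every balanced form of degree $n$ is the degree $n$ part of $H_Z$ for some $Z\in\cZ_n$.
\end{lm}

\begin{proof}
Put $f\star g=\sum_af_ag_at^a$. We first check that the products $h_{C_1}\star\dots\star h_{C_n}$ with $C_i\in\cC$ generate the balanced forms of degree $n$ modulo rational ones.

For $N=6$ the group generated by the $h_C$ contains $t^ax+t^{-a}y$ for $a=\pm1,\pm2$. So we obtain $ut^a+u^*t^{-a}$ for every monomial $u$ of degree $n$. This suffices, because $1$ and $t^3$ are rational.

For $N=5,7$, two types that differ only at $\pm a$ give $(x-y)(t^a-t^{-a})$. So we obtain $(x-y)(ut^a-u^*t^{-a})$ for every monomial $u$ of degree $n-1$. These generate the balanced forms with $f_0=0$ and $f(t;x,x)=0$. For a general balanced form $f_a(x,x)$ is independent of $a\neq0$, and for any one of our products it equals $x^n$. This proves the claim.

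Let $\Gamma$ be the kernel of the multiplication $G^n\to G$, and fix a Godeaux--Serre scheme $W$ for $\Gamma$ of dimension $n+1$. Fix a vector $\mathbf k^0$ with large entries. For $\mathbf k\geq\mathbf k^0$ and $C_2,\dots,C_n\in\cC$ let $G$ act on
$$\big(C(\mathbf k)\times C_2\times\dots\times C_n\times W\big)/\Gamma$$
through the first factor. In degrees $\leq n$ the Hodge polynomial of this scheme is
$$(s^n+h_{C(\mathbf k)}\star h_{C_2}\star\dots\star h_{C_n})/(1-xy).$$
The scheme has a fixed $\bZ_p$-point with weights $\pm(1,0,\dots,0)$. Blow up this point. The exceptional divisor contains a fixed point with weights $\pm(1,-1,\dots,-1)$.

Let $\cZ_n$ consist of the products of these blow-ups, with one factor for each $(C_2,\dots,C_n)\in\cC^{n-1}$ and with $\mathbf k$ chosen independently in each factor. Then (i) holds. The degree $n$ part of $H_Z$ is a fixed balanced form plus
$$\sum\eta(\mathbf k-\mathbf k^0)\star h_{C_2}\star\dots\star h_{C_n}.$$
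These sums form a monoid stable under $t\mapsto t^j$. The sum of all conjugates of an element is rational, so modulo rational forms this monoid is a group. By (\ref{cw}) the group contains all the products considered above, which gives (ii).
\end{proof}

\begin{rem}\label{successive}
We will use the lemma through products $Q=Z_1\times\dots\times Z_b$ with $Z_n\in\cZ_n$. The dimension of $Q$ does not depend on the choices. The terms of $H_Q$ of degree $\leq n$ depend only on $Z_1,\dots,Z_n$. Given $Z_1,\dots,Z_{n-1}$, we can choose $Z_n$ so that the degree $n$ part of $H_Q$ is any balanced form modulo rational ones.
\end{rem}

\begin{proof}[Proof of Proposition \ref{sum}]
We first exhibit $\coprod Y_j$ as an intersection of divisors in a connected scheme $M$. Then we replace the divisors by ample ones without changing the fixed points of the intersection.

Take $Q$ as in Remark \ref{successive}, let $G$ act on $\bP^1$ by scaling, and put
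$$M_0=Y_1\times\dots\times Y_k\times(\bP^1)^k\times Q,\qquad \dim M_0=b+c.$$
For each $j$ write $M_0=Y_j\times P_j$ and choose a fixed point $m_j\in P_j(\bZ_p)$ with nonzero weights. Using the factor $(\bP^1)^k$, arrange that the subschemes $Y_j\times m_j$ are disjoint.

Choose local coordinates $z_1,\dots,z_c$ at $m_j$ that are eigenvectors for $G$. Blow up the origin and pass to the origin of the chart with coordinates $z_i$ and $z_r/z_i$, $r\neq i$. Doing this $N$ times with the same $i$ restores the original weights. Do so for $i=1,\dots,c$ in turn. We end at a fixed point $m'_j$ with nonzero weights, at which all $c$ coordinate hyperplanes are exceptional divisors $E_{1j},\dots,E_{cj}$. The blow-ups are toric in the chosen coordinates. So all intersections of these divisors are smooth with irreducible geometric fibers, and $\bigcap_iE_{ij}=m'_j$.

Perform these blow-ups on $M_0$ along each $Y_j\times m_j$, and call the result $M$. The divisors $E_i=\coprod_jY_j\times E_{ij}$ meet transversally in $\coprod Y_j$. We have
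$$H_M=s^kH_Q\prod_jH_{Y_j}+Nc\,\big(xy+\dots+(xy)^{c-1}\big)\sum_jH_{Y_j}.$$
Since $c$ is known in advance, Remark \ref{successive} lets us choose $Q$ so that $H_M-\sum H_{Y_j}$ is rational in degrees $<b$.

Work for the moment on the special fiber. Let $\Sigma=\coprod Y_j^G\times m'_j$, which consists of isolated points of $M^G$. For any other component $T$ of $M^G$, let $I(T)$ be the set of $i$ such that $G$ acts nontrivially on $\cO(E_i)|_T$. For these $i$ we have $T\subset E_i$. We claim that
\begin{equation}\label{small}
\dim T<c-|I(T)|.
\end{equation}
If $T$ does not lie in the exceptional locus, then $I(T)=\varnothing$ and $\dim T\leq\dim Q<c$. Otherwise $T$ is geometrically the product of a point of some $Y_j^G$ and a fixed component $T'$ lying over $m_j$. The claim is again clear if $I(T)=\varnothing$. If not, $T'$ is contained in the irreducible variety $\bigcap_{i\in I(T)}E_{ij}$ and misses its point $m'_j$. This proves (\ref{small}).

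Let $\pi:M\to M/G$ be the quotient map. Apply Lemma \ref{bertini} to $(\pi_*\cO(E_i))^G$ for $i=1,\dots,c$ in turn. We obtain invariant sections $\sigma_i$ of ample bundles $\cO(E_i)\otimes\pi^*\cO(n_i)$ with the following properties.
\begin{enumerate}
\item At the points of $\Sigma$, $\sigma_i$ agrees to first order with an equation of $E_i$.
\item It is transverse to zero on the free part of $\{\sigma_1=\dots=\sigma_{i-1}=0\}$.
\item It is transverse to zero on $T\cap\{\sigma_1=\dots=\sigma_{i-1}=0\}$ whenever $i\notin I(T)$.
\end{enumerate}
The lemma applies because $\cO(E_i)$ descends to a line bundle near the loci in (2) and (3). These loci are smooth by induction, since $\sigma_i$ vanishes identically on $T$ for $i\in I(T)$.

Taking the $n_i$ large, lift the $\sigma_i$ to invariant sections over $\bZ_p$, and let $Y$ be their common zero locus. It is smooth of dimension $b$. By (\ref{small}) it misses every $T$, so it has the same geometric fixed points and tangent weights as $\coprod Y_j$.

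By the Lefschetz theorem $Y$ has connected geometric fibers, and $f=H_Y-\sum H_{Y_j}$ is rational in degrees $<b$. By Serre duality it is rational in degrees $>b$. The holomorphic Lefschetz formula \cite{ab} gives, for $1\neq\gamma\in G(\bC)$,
$$H_Y(\gamma;x,-1)=\sum_{m\in Y^G(\bC)}\frac{\det(1+x\gamma\mid\Omega^1_m)}{\det(1-\gamma\mid\Omega^1_m)},$$
and likewise for the $Y_j$. So $f(t;x,-1)$ is a multiple of the regular representation, and in particular rational. Hence the degree $b$ part of $f$ is rational too.
\end{proof}

\section{Quotients with isolated singularities}

\begin{thm}\label{thmac}
Assume that $p\nmid N$ and $p\not\equiv\pm1\pmod N$. If $d\geq\frac32\phi(N)-5$, the polynomials $\delta_X$ of $d$-dimensional varieties with good projective reduction span the admissible polynomials over $\bQ$. If $N$ is $5$ or $7$, then for every $d$ each admissible polynomial is one of the $\delta_X$.
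\end{thm}

This contains (a) and (c), because $p^2\not\equiv1\pmod{35}$ means that $N=5$ or $N=7$ is allowed. Put $g=\phi(N)/2$. Call an action {\it quasi-free} if it is free outside a subscheme finite over $\bZ_p$. The first lemma is a version over $\bZ_p$ of the construction in \cite[\S3]{p}, cf. \cite[Example 4.1.2]{cco}.

\begin{lm}\label{abelian}
There are representatives $a,a',c_1,\dots,c_{g-2}$ of $(\bZ/N)^\times/\pm1$ and a formal abelian scheme $\fA$ over $\bZ_p$ with a quasi-free action of $G$, such that $H^{1,0}$ has weights $\pm a,c_1,\dots,c_{g-2}$ and $H^{0,1}$ has weights $\pm a',-c_1,\dots,-c_{g-2}$.
\end{lm}

\begin{proof}
Let $J_e$ be the abelian subvariety of the Jacobian of $w^N=z(1-z)^e$ over $\bF_p$ on which $G$ acts through primitive characters. By (\ref{cw}) its Dieudonn\'e module has a basis $v_r$, $r\in(\bZ/N)^\times$, with $v_r$ of weight $r$. The multiplicity of $r$ in $H^{1,0}$ is
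$$m_e(r)=\langle-r/N\rangle+\langle-er/N\rangle-\langle-(e+1)r/N\rangle=1-m_e(-r),$$
and Frobenius satisfies $\varphi(v_r)\in p^{m_e(r)}\bZ_p^\times v_{pr}$.

The function $\sum_{e=1}^{N-2}m_e(r)=N\langle-r/N\rangle-1$ is not invariant under $r\mapsto pr$. So there are $e$ and $a'$ such that $m_e(a')=1$ and $m_e(a)=0$ for $a=pa'$. Note that $a\neq\pm a'$. Replacing $v_a$ by $pv_a$ gives a $G$-stable Dieudonn\'e submodule in which these two exponents are exchanged and the others are unchanged. The corresponding isogenous abelian variety has the required weights.

Its deformation space is formally smooth over $\bZ_p$. Since $p\nmid N$, so is the locus fixed by $G$, and we take for $\fA$ a $\bZ_p$-point of this locus. The action is quasi-free because $\gamma-1$ is an \'etale isogeny for every $\gamma\neq1$.
\end{proof}

\begin{lm}\label{resolve}
Let $Y$ be a projective scheme with a quasi-free action of $G$, and let $Z$ be the generic fiber of $\fZ=\fA\times\widehat Y$. There is an $X$ with good projective reduction such that $\dim X=\dim Z$ and $h^{i,j}(X)=\dim H^j(Z,\Omega^i)^G$ for all $i\neq j$.
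\end{lm}

\begin{proof}
Put $d=\dim Z$. The quotient $\fZ/G$ exists and has projective special fiber. The non-free locus in $\fZ$ is finite \'etale over $\bZ_p$. Consider the preimage of a connected component of its image in $\fZ/G$, with stabilizer $\mu_n$. Near this preimage, its ideal is generated by $d$ eigenvectors $z_1,\dots,z_d$ of $G$. After an unramified extension they identify the completion of $\fZ/G$ with that of the isolated toric singularity $\mathbb A^d/\mu_n$.

This singularity has a toric resolution, smooth over $\bZ_p$, which is the blow-up of a monomial ideal cosupported at the origin. Monomials in the $z_i$ are eigenvectors of $G$ defined over $\bZ_p$, so the ideal descends to $\fZ/G$. Blowing up all these ideals gives a smooth proper formal scheme with projective and geometrically connected special fiber. Let $\pi:X\to Z/G$ be the map of generic fibers.

Let $\widetilde\Omega^i$ be the sheaf of invariant $i$-forms on $Z/G$. Then $\pi_*\Omega^i_X=\widetilde\Omega^i$ by \cite[Lemma 1.11]{st}, and $R^j\pi_*\Omega^d_X=0$ for $j>0$ by Grauert--Riemenschneider vanishing. Both statements can be checked on completions, hence on the toric model. The cup product pairing into $H^d(\widetilde\Omega^d)=H^d(X,\Omega^d)$ is perfect on the groups $H^j(\widetilde\Omega^i)=H^j(Z,\Omega^i)^G$. Therefore these groups inject into $H^j(X,\Omega^i)$. The higher direct images have finite support, so the Leray spectral sequence gives exact sequences
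$$0\to H^j(\widetilde\Omega^i)\to H^j(X,\Omega^i)\to H^0(R^j\pi_*\Omega^i_X)\to0\qquad(j>0).$$

The same argument applies to a projective toric variety whose only singularity is $\mathbb A^d/\mu_n$, since Poincar\'e duality holds for varieties with quotient singularities. There the middle term vanishes for $i\neq j$, because the resolution is a smooth projective toric variety. Thus $R^j\pi_*\Omega^i_X=0$ for $0<j\neq i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmac}]
We may assume that $d\geq4$. We will use the identity
\begin{equation}\label{identity}
(1+\alpha x+x^2)(1+\beta y+y^2)-(1+\alpha y+y^2)(1+\beta x+x^2)=(\alpha-\beta)(x-y)(1-xy).
\end{equation}
It shows that $H_\fA-H_\fA^*=(x-y)(1-xy)\Delta$, where
$$\Delta=(t^a+t^{-a}-t^{a'}-t^{-a'})\prod_{i=1}^{g-2}(s+t^{c_i}x+t^{-c_i}y).$$
Put $\Theta(f)=(\Delta f)_0$. Since $H_Y^*=H_Y$, the variety of Lemma \ref{resolve} has
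$$\delta_X=(x-y)(1-xy)\Theta(H_Y).$$
By Proposition \ref{alg} we have to obtain $(x-y)^2R$, for a given nonzero $R\in\cH_{d-4}$, from the values $\Theta(H_Y)$ with $\dim Y=d-g$.

Suppose first that $N$ is $5$ or $7$. After an automorphism of $G$, $\pm\Delta$ equals
$$t+t^4-t^2-t^3\quad(N=5),\qquad (t^2+t^5-t^3-t^4)(s+tx+t^{-1}y)\quad(N=7).$$
In both cases $\Delta_0=0$ and $\Delta\cdot\sum_at^a=0$, so $\Theta$ kills rational polynomials. For $N=5$ let $S$ be the product of the curves of types $\{1,2\}$ and $\{2,4\}$. For $N=7$ let $S$ be the curve of type $\{1,2,4\}$. Then $\dim S=4-g$, and multiplying out gives $\Theta(H_S)=\pm(x-y)^2$.

Consider $\bP^1$, the plane $\bP^2$ with weights $(0,1,2)$, and the curve $w^N=z/q(z)$, where $q$ is monic quadratic and irreducible modulo $p$. Each has a finite fixed locus with a $\bZ_p$-point. Modulo $\sum_at^a$ their Hodge polynomials are $s$, $s^2-xy$ and $2s-\eps$. By Proposition \ref{alg}(i), $(x-y)^2R$ is an integral combination of the values $\Theta(H_{S\times T})$, where $T$ runs over products of these schemes of dimension $d-4$.

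The sum of $\Theta(H_{Y'})$ over all twists $Y'$ of a scheme by automorphisms of $G$ is zero. So we can replace each negative term by the remaining twists, and write $(x-y)^2R=\sum_j\Theta(H_{Y_j})$. Proposition \ref{sum} now gives a single $Y$ with $\Theta(H_Y)=(x-y)^2R$.

Now let $N$ be arbitrary. The $\bQ$-span of the Hodge polynomials of curves with a quasi-free action contains $s$ and all $\eta(\mathbf k)$. Hence it contains $\eta_0$ and the elements $(x-y)\beta_e$, where
$$\beta_e=\sum_a(\langle-ae/N\rangle-\langle ae/N\rangle)t^a\ \in\ \cR\otimes\bQ=\prod_{n\mid N}\bQ(\mu_n).$$
If $e$ has order $n$ in $\bZ/N$, then $\beta_e$ is supported on the factors indexed by divisors of $n$. Its component in $\bQ(\mu_n)$ is $\frac Nn\cdot\frac{1+\xi}{1-\xi}$, where $\xi$ runs over the primitive $n$-th roots of unity as $e$ varies. These components span the imaginary part of $\bQ(\mu_n)$, because the numbers $\cot(\pi r/n)$ with $0<r<n/2$ and $(r,n)=1$ are linearly independent over $\bQ$ \cite{ok}. By induction on $n$, the $\beta_e$ span the imaginary part of every factor.

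Let $K$ be the factor $\bQ(\mu_N)$, on which $\eta_0$ acts as $-(x+y)$. Let $f$ be homogeneous of degree $d-g-1$ in the three variables $s,x,y$, with coefficients in $K$. Then $(x-y)(f-f^*)$ is a sum of terms $z\,s^i(x+y)^j(x-y)^k$ with $k\geq1$ and $\bar z=(-1)^kz$. Such a $z$ is a product of $k$ imaginary elements. So $(x-y)(f-f^*)$ lies in the span of the Hodge polynomials of products of $d-g$ curves.

Regard $s$ as an independent variable. The values $\Theta(f)$ form the degree $d-3$ part of an ideal of $\bQ[s,x,y]$. Over $\bC$ this ideal is generated by the $2g$ forms $\Delta|_{t=\zeta}$ of degree $g-2$, with $\zeta$ primitive. They have no common zero in $\bP^2$: the first factor of $\Delta$ is nonzero, and at a given point each of the other $g-2$ factors vanishes for at most two $\zeta$.

So either $g=2$ and the ideal is the unit ideal, or it contains a regular sequence of three forms of degree $g-2$. In both cases it contains all forms of degree $\geq3g-8$. As $d-3\geq3g-8$, there is an $f$ with $\Theta(f)=\frac12(x-y)R$. Since $\Delta^*=\Delta$, we get $\Theta((x-y)(f-f^*))=(x-y)^2R$.
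\end{proof}

\section{A formal abelian scheme over a Shimura curve}

In this section and the next $p\geq5$ and $G=\mu_6$. For a complex variation of Hodge structure $U$ we write $xU$ and $yU$ for its shifts by the types $(1,0)$ and $(0,1)$. We write $t^aU$ for $U$ with $G$ acting by the weight $a$. Vector bundles with connection on the completion of a projective scheme are algebraic, so they can be base changed to $\bC$. Our goal is the following statement.

\begin{pr}\label{family}
There are a projective curve $C$, a formal abelian scheme $\fA\to\widehat C$ with projective special fiber, a projective abelian scheme $\cB\to C$ with an action of $G$, and polarizable complex variations $U_0,U_1,U_2$ of rank $2$ on $C(\bC)$ with the following properties.

(i) $U_0$ has types $(1,0)$ and $(0,1)$, while $U_1,U_2$ have type $(0,0)$. The Zariski closure of their joint monodromy is $\SL_2^3$.

(ii) Over $\bC$ there are isomorphisms of filtered bundles with connection
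\begin{align*}
H^1_{\dR}(\fA/\widehat C)&\simeq U_0\oplus yU_1\oplus xU_2,\\
H^1_{\dR}(\cB/C)&\simeq(t+t^{-1})U_0\oplus(tx+t^{-1}y)U_1\oplus(t^{-1}x+ty)U_2.
\end{align*}
\end{pr}

The special fiber of $C$ will be a Goren--Oort stratum \cite{go} in a Hilbert modular threefold. Changing the signature on such a stratum by an isogeny is the method of Tian and Xiao \cite{tx}, and $\cB$ is modeled on the universal family over a unitary Shimura curve \cite{car}. We will not need to identify $C$ with a Shimura curve.

Choose a cyclic cubic field $F$ in which $p$ is inert. For instance, take the cubic subfield of $\bQ(\mu_r)$ for a prime $r\equiv1\pmod3$ modulo which $p$ is not a cube. Let $\underline\cO_F$ be the \'etale sheaf of rings on $\operatorname{Spec}\bZ_p$ given by $\cO_F\subset\bZ_{p^3}$ with its natural Galois action. Since $\operatorname{Gal}(F/\bQ)$ is abelian, the three embeddings of $\underline\cO_F$ into the structure sheaf are defined over $\bZ_p$. Thus the contravariant Dieudonn\'e crystal of an abelian scheme with an action of $\underline\cO_F$ splits as $\bD=\bigoplus_{i\in\bZ/3}\bD_i$, and Frobenius consists of maps $\varphi_i:\Fr^*\bD_i\to\bD_{i+1}$.

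Let $E$ be a supersingular elliptic curve over $\bF_p$. The trace form gives $A_0=E\otimes\underline\cO_F$ a polarization of degree prime to $p$. Consider the moduli scheme over $\bF_p$ of abelian threefolds $A$ with an action of $\underline\cO_F$, a compatible polarization of this degree, and an isomorphism $A[3]\simeq A_0[3]$. Geometrically it is a union of Hilbert modular threefolds. So it is smooth, each $\bD_i$ has rank $2$ and trivial determinant, and the Hodge filtration is a sum of lines $\omega_i\subset\bD_i/p$ with $\Fr^*\omega_i=\ker(\varphi_i\bmod p)$. Moreover, the Kodaira--Spencer map identifies the tangent bundle with $\bigoplus_i\mathcal Hom(\omega_i,(\bD_i/p)/\omega_i)$.

Let $T_i$ be the locus where $\omega_i$ equals the image of $\varphi_{i-1}\bmod p$. This image is horizontal, so the differential of the equation of $T_i$ is the $i$-th component of the Kodaira--Spencer map. Hence $T_1\cap T_2$ is a smooth curve on which the $0$-th component is an isomorphism. It is proper, because a degenerating abelian variety with real multiplication has toric reduction and is therefore ordinary. It contains the $\bF_p$-point $A_0$. Let $C_0$ be the connected component through this point. It is geometrically connected.

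\begin{lm}\label{liftcurve}
The curve $C_0$ lifts to a projective curve $C$ over $\bZ_p$ such that $\omega_0$ lifts to a line subbundle $\omega$ of the value of $\bD_0$ on $C$.
\end{lm}

\begin{proof}
This is the lifting principle of \cite{x}. Suppose that the pair has been lifted modulo $p^n$. Locally it lifts modulo $p^{n+1}$. Isomorphisms between two local lifts of the curve form a torsor under the tangent sheaf of $C_0$. Lifts of the line form a torsor under $\mathcal Hom(\omega_0,(\bD_0/p)/\omega_0)$. A vector field $v$ acts on the value of the crystal by $1+p^n\nabla_v$, so it moves the line by the Kodaira--Spencer image of $v$.

Hence any two local lifts of the pair are uniquely isomorphic, and they glue. The resulting formal curve is projective by Grothendieck's existence theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
We use two general results. Over the smooth scheme $C_0$, the Dieudonn\'e functor is an anti-equivalence between $p$-divisible groups and Dieudonn\'e crystals \cite[Main Theorem 1]{dj}. So a Dieudonn\'e crystal isogenous to that of an abelian scheme belongs to an isogenous abelian scheme. Next, since $p>2$, formal abelian schemes over $\widehat C$ are equivalent to abelian schemes over $C_0$ together with a lift of the Hodge filtration to the value of the crystal on $C$ \cite[V.1.10]{m}.

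On $C_0\subset T_2$ the map $\varphi_2\circ\Fr^*\varphi_1$ vanishes modulo $p$. Its determinant is $p^2$ times a unit, so it is $p$ times an isomorphism. Put
$$\bM_0=\bD_0,\qquad\bM_1=\bD_1,\qquad\bM_2=\Fr^*\bD_1,$$
and embed $\bM_2$ into $\bD_2[1/p]$ by $\varphi_1$. Frobenius out of $\bM_1$ is then an isomorphism, and Frobenius out of $\bM_2$ is $p$ times an isomorphism. Thus $\bM=\bigoplus\bM_i$ is the Dieudonn\'e crystal of an abelian scheme $A'$ isogenous to the universal one, with Hodge filtration $\omega_0\oplus0\oplus\bM_2/p$. The lift $\omega\oplus0\oplus\bM_2$ defines $\fA$. Its special fiber $A'$ is polarizable, hence projective.

Let $\bZ[\mu_6]$ denote the ring of Eisenstein integers with its natural Galois action. The crystal of $A'\otimes\bZ[\mu_6]$ is a sum of copies $\bM_{i,a}$ of $\bM_i$ of weight $a=\pm1$, and Frobenius takes $(i,a)$ to $(i+1,pa)$. The indices $(1,1)$ and $(2,1)$ lie in the same Frobenius cycle, whether $p\equiv1$ or $p\equiv-1\pmod6$. Multiply by $p^{-1}$ the summands that follow $(1,1)$ in this cycle, up to and including $(2,1)$. Then Frobenius out of $(1,1)$ gains a factor $p$, Frobenius out of $(2,1)$ loses one, and the other maps are unchanged.

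We get an isogenous abelian scheme whose Hodge filtration is the reduction of
$$\omega\oplus\omega\oplus\bM_{1,1}\oplus\bM_{2,-1}.$$
This lift defines $\cB$, with actions of $G$ and $\underline\cO_F$. The polarization of the universal family and the norm form of $\bZ[\mu_6]$ give, after scaling, a polarization of the special fiber of $\cB$. On the isocrystal it pairs $\bM_{i,a}$ with $\bM_{i,-a}$ through the alternating form on $\bM_i[1/p]$. The displayed subbundle is Lagrangian for this pairing. So the polarization lifts, and $\cB$ is projective.

Over $\bC$, the first rational cohomology of the fibers of $\cB$ is a local system of rank $2$ over the field $F(\mu_6)$. Its six complex eigenspaces are polarizable variations, with underlying flat bundles $\bM_{i,a}$. Define $U_i$ as $\bM_{i,1}$, shifted to type $(0,0)$ for $i=1,2$. Then (ii) holds. The local systems $U_i$ have trivial determinant, and $\operatorname{Aut}(\bC)$ permutes them transitively.

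The systems $U_1$ and $U_2$ are unitary. The system $U_0$ is not, because its Hodge filtration is not horizontal. The identity component of the algebraic monodromy group is semisimple \cite[4.2.9]{del}. So the monodromy of $U_0$, and hence of each $U_i$, is dense in $\SL_2$.

If the monodromy of some pair were not dense in $\SL_2^2$, the two adjoint local systems would be isomorphic by Goursat's lemma. After conjugating by $\operatorname{Aut}(\bC)$ one of the two indices is $0$, and $U_0$ would have bounded monodromy, which is false. Finally, a subgroup of $\SL_2^3$ that surjects onto every pair of factors is the whole group, because $\SL_2$ is perfect.
\end{proof}

\section{Examples for every prime}

\begin{thm}\label{thmb}
Let $\delta$ be admissible in dimension $d$, with $\delta(x,-1)=0$ and $\delta^{d-1,0}=0$. Then $\delta=\delta_X$ for some $d$-dimensional $X$ with good projective reduction.
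\end{thm}

The primes $2$ and $3$ are covered by Theorem \ref{thmac}, so this proves (b). The variety $X$ will be the pullback of $\fA$ to a projective scheme $B$ mapping to $C$.

For such a $B$, let $U$ be a tensor product of copies of the $U_i$, of weight $w$. By Deligne's theorem \cite[Theorem 2.9]{z}, $H^k(B_\bC,U)$ is a complex Hodge structure of weight $k+w$ whose $(i,k+w-i)$-part is $\mathbb H^k(\gr^i(U\otimes\Omega^\bullet_B))$. Let $P(B,U)$ be the sum over $k$ of the Hodge polynomials of these structures. Extend $P(B,-)$ linearly over $\cR[x,y]$, and put
$$D_B=P(B,U_2-U_1),\qquad D'_B=P\big(B,(U_2-U_1)U_0\big).$$

Each $U_i$ has trivial determinant. So it is self-dual up to a Tate twist and isomorphic to its complex conjugate. Hence $P(B,U)\in\cH_{\dim B+w}$, by conjugation and Poincar\'e duality. The coefficients of $P(B,U)(x,-1)$ are, up to sign, the Euler characteristics of the complexes $\gr^i(U\otimes\Omega^\bullet_B)$. Since $U_1$ and $U_2$ are flat bundles of the same rank with trivial filtration, the Riemann--Roch theorem gives
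\begin{equation}\label{rr}
P\big(B,(U_2-U_1)U\big)\big|_{y=-1}=0.
\end{equation}

\begin{lm}\label{leray}
The generic fiber $X$ of $\fA\times_{\widehat C}\widehat B$ has good projective reduction, and
$$\delta_X=(x-y)(1-xy)(sD_B+D'_B).$$
\end{lm}

\begin{proof}
The first assertion is clear. Let $f$ be the projection of $X$ to the generic fiber of $\widehat B$, and let $V$ be its first relative de Rham cohomology. Filter $\Omega^i_X$ by the number $a$ of differentials coming from the base. The $a$-th graded piece of $Rf_*\Omega^i_X$ has cohomology sheaves $\Omega^a_B\otimes\gr^{i-a}\Lambda^qV$ in degrees $q-i+a$. Multiplication by $2$ on the abelian scheme acts on them by $2^q$. So the filtered complex splits into generalized eigenspaces indexed by $q$.

In the $q$-th summand each graded piece is a single sheaf, and the connecting maps are the graded pieces of the Gauss--Manin connection \cite[\S1.4]{k}. This summand is therefore $\gr^i(\Lambda^qV\otimes\Omega^\bullet_B)[i-q]$. By GAGA and Proposition \ref{family}(ii),
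$$H_X=P\big(B,(s+U_0)(1+xU_2+x^2)(1+yU_1+y^2)\big).$$
All the $P(B,U)$ are symmetric, so the formula follows from (\ref{identity}).
\end{proof}

The group $G$ acts on $\cB$ over $C$, so we may regard $D_\cB$ and $D'_\cB$ as elements of $\cR[x,y]$.

\begin{lm}\label{leading}
We have $D_\cB=(x-y)\cE$ and $D'_\cB=xy(x-y)\cE'$, where $\cE,\cE'\in\cR[x,y]$ have constant terms $t^{-1}-t$ and $t^{-2}-t^2$ respectively.
\end{lm}

\begin{proof}
For a polynomial $V$ in the $U_i$ with coefficients in $\cR[x,y]$, let $V^{\inv}$ be the Hodge polynomial of its monodromy invariants. We claim that $P(C,V)=\eps V^{\inv}$ if $V$ is divisible by $U_2-U_1$. We may assume that $V$ is pure of weight $w$. Then $H^0$ and $H^2$ contribute $sV^{\inv}$, so $P(C,V)-\eps V^{\inv}$ is homogeneous of degree $w+1$. It vanishes at $y=-1$ by (\ref{rr}), which proves the claim.

The Leray spectral sequence of $\cB\to C$ splits as in the previous proof. So $P(\cB,U)=P(C,U\Lambda_0\Lambda_1\Lambda_2)$, where
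$$\Lambda_0=(1+tU_0+t^2xy)(1+t^{-1}U_0+t^{-2}xy),\qquad\Lambda_1=(1+txU_1+t^2x^2)(1+t^{-1}yU_1+t^{-2}y^2),$$
and $\Lambda_2$ is obtained from $\Lambda_1$ by replacing $U_1$ with $U_2$ and exchanging $x$ and $y$. Put $m_i=\Lambda_i^{\inv}$ and $n_i=(U_i\Lambda_i)^{\inv}$. As the monodromy is dense in $\SL_2^3$, invariants can be taken in each factor separately. This gives
$$D_\cB=\eps\, m_0(m_1n_2-n_1m_2),\qquad D'_\cB=\eps\, n_0(m_1n_2-n_1m_2).$$
Odd tensor powers of $U_i$ have no invariants, and the invariants in $U_i^{\otimes2}$ are $\det U_i$. So every $m_i$ has constant term $1$, and
$$n_0=xy\,s\,(t+t^{-1}),\qquad n_1=s(tx+t^{-1}y),\qquad n_2=s(ty+t^{-1}x).$$
The polynomial $m_1n_2-n_1m_2$ vanishes at $x=y$, and its lowest term is $(t^{-1}-t)(x-y)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Take $R_1,R_2$ as in Proposition \ref{alg}(iii). We may assume that $d\geq6$, since otherwise $\delta=0$. Put $b=d-3$. Let $Q$ be as in Remark \ref{successive} for $N=6$, and fix a Godeaux--Serre scheme $W$ for $G$. The quotient $M=(\cB\times W\times Q)/G$ is a projective scheme over $C$. By the K\"unneth formula,
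$$D_M=(x-y)(\cE H_WH_Q)_0,\qquad D'_M=xy(x-y)(\cE'H_WH_Q)_0.$$
We claim that $Q$ can be chosen so that, in degrees $\leq b$,
\begin{equation}\label{target}
(\cE H_WH_Q)_0=(x-y)\eps R_1,\qquad(\cE'H_WH_Q)_0=(x-y)\eps R_2.
\end{equation}
All four polynomials are antisymmetric for every $Q$, because $D_M$ and $D'_M$ are symmetric. In particular (\ref{target}) holds in degree $0$.

Suppose that it holds in degrees $<n$. By Lemma \ref{leading}, adding a form $f$ of degree $n$ to $H_Q$ changes the left sides in degree $n$ by $f_1-f_{-1}$ and $f_2-f_{-2}$. These differences vanish for rational $f$. As $f$ runs over balanced forms, $f_1$ and $f_2$ are arbitrary and $f_{-a}(x,y)=f_a(y,x)$. So the differences run over all pairs of antisymmetric forms. By Remark \ref{successive} we can choose $Z_n$ to make (\ref{target}) hold in degree $n$, and the claim follows.

Let $B\subset M$ be a smooth complete intersection of ample divisors with $\dim B=b$. The Lefschetz theorem with coefficients in a local system identifies the cohomology of $B$ and $M$ in degrees $<b$. Thus
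$$D_B-(x-y)^2\eps R_1\in\cH_b\qquad\text{and}\qquad D'_B-xy(x-y)^2\eps R_2\in\cH_{b+1}$$
have no terms of degree $<b$ and $<b+1$ respectively. By duality they are homogeneous. They vanish at $y=-1$ by (\ref{rr}), so they are zero. Lemma \ref{leray} now gives an $X$ of dimension $b+3=d$ with
\[\delta_X=(x-y)^3(1-xy)\,\eps\,(sR_1+xyR_2)=\delta.\qedhere\]
\end{proof}

For example, every prime admits a sixfold with $\delta_X=(x-y)^3(1+x)(1+y)(1-x^2y^2)$. It has $h^{3,0}=h^{0,3}+1$.

\section{Individual Hodge numbers and a question}

\begin{proof}[Proof of Corollary \ref{maincor}]
By duality we only need pairs with $3\leq n=i+j<d$. The degree $n$ parts of admissible polynomials are the forms $(x-y)^3r$ with $r$ symmetric of degree $n-3$. Their coefficients $\delta^{n-j,j}$ with $j<n/2$ are subject to the single relation $\sum(n-2j)\delta^{n-j,j}=0$. There are at least two of these coefficients, so none vanishes identically. Theorem \ref{thmac} now gives (ii), since $\frac32\phi(N)-5\leq4$ for $N=5,7,8,9,12$.

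For (i) it suffices to show that each relevant $\delta^{i,j}$ is a nonzero linear form on the lattice of Theorem \ref{thmb}, because a lattice is not covered by finitely many hyperplanes. Take $R_2=0$. If $n\leq d-3$, the lowest term of $R_1$ can be any symmetric form $r$ of degree $n-3$, and the previous argument applies.

For the two remaining degrees take $R_1=r$ homogeneous of degree $d-6$. The degree $d-1$ part of $\delta$ is $xy(x-y)^3r$, which handles all $i,j>0$. The part of degree $n=d-2$ is $(x+y)(x-y)^3r$. For even $n$ the factor $x+y$ imposes no new condition. For odd $n$ it imposes $\sum_{j<n/2}(-1)^j\delta^{n-j,j}=0$. In that case $n\geq5$, so there are at least three coefficients, and the vectors $(n-2j,(-1)^j)$ are pairwise independent. Again no coefficient vanishes identically.
\end{proof}

We have not been able to remove the condition on $p$ from part (a) of the theorem, and our two constructions suggest that some condition may be needed. The varieties of Lemma \ref{leray} always satisfy $\delta_X(x,-1)=0$, which no nonzero admissible polynomial does in dimension $4$.

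On the other hand, Lemma \ref{abelian} is false for $p\equiv\pm1\pmod N$. In that case the plane spanned by $v_r$ and $v_{-r}$ is stable under Frobenius and self-dual for an invariant polarization of the special fiber. This forces exactly one of the weights $\pm r$ to occur in $H^{1,0}$. The first case in which our methods give no counterexample at all is the following.

\begin{que}
Does every rigid-analytic fourfold over $\bQ_{71}$ with good projective reduction satisfy Hodge symmetry?
\end{que}

\end{document}
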